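\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbI}{\mathbb I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\pr}{\partial_{\mathrm r}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ig}{\int_\Gamma}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\HN}{H^2_{\mathrm N}}
\newcommand{\calV}{\mathcal V}
\newcommand{\sfA}{\mathsf A}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

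\begin{document}

\begin{frontmatter}

\title{Global regularity in three-dimensional quasistatic\\
thermo-visco-elasticity with constant heat capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a heat-conducting Kelvin--Voigt solid at small strains, with
isotropic shear and bulk viscosity, thermal expansion, and constant heat
capacity and conductivity, sliding along the wall of a smooth
three-dimensional container. The energy is supercritical for this system. We
prove that the quasistatic problem nevertheless has a unique global strong
solution for regular data of any size. The proof rests on a maximum principle
for the Newtonian potential of the temperature. For small mass density, strong
solutions of the dynamic problem are obtained on any prescribed time interval.
\end{abstract}

\begin{keyword}
Thermo-visco-elasticity \sep constant heat capacity \sep supercritical
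nonlinearity \sep maximum principle \sep global regularity
\MSC 35Q74 \sep 35B50 \sep 35B65 \sep 74F05 \sep 80A17
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper is concerned with a viscoelastic body that is heated by its own
deformation. Viscous friction produces heat, heat makes the material expand, and
expansion produces more friction. We ask whether this feedback can drive the
temperature $\theta$ to infinity in finite time. The setting is the basic one:
{\it small strains}, {\it Kelvin--Voigt rheology}, a thermal stress linear in
$\theta$, Fourier's law, and a {\it constant heat capacity}, as the
Dulong--Petit law prescribes for solids at high temperature. The heat source is
then quadratic in $\theta$, whereas the energy controls only the $L^1$-norm of
$\theta$. In three dimensions this control is {\it supercritical}.

Most of the existing theory changes the constitutive laws to avoid this
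difficulty. Rossi and Roub\'\i\v cek \cite{RR}, building on \cite{R09,R10},
couple the bulk system with a rate-independent adhesive contact. In three
dimensions they construct weak solutions when the heat capacity grows faster
than $\theta^{1/5}$, and they point out that a constant heat capacity is beyond
their method \cite[Rem.~3.7]{RR}. The regular solutions of \cite{PZ13,PZ17} also
require a growing heat capacity. The results of \cite{BG} require either such
growth or a weakened thermal stress, and a weakened thermal stress is also used
in the quasistatic large-strain theory \cite{BFK,MR}. For the unmodified laws,
global regular solutions are known in one dimension \cite{Daf}, for small data
\cite{Shi}, under spherical symmetry \cite{Gaw}, and in a quasistatic model
without shear stresses \cite{KRS}. For general large data, Winkler \cite{Win1}
has recently constructed generalized solutions of the dynamic problem. In three
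dimensions their momentum balance may contain a defect measure, and the heat
equation and the energy balance are replaced by inequalities. With
temperature-dependent coefficients, hot spots can form even in one dimension
\cite{Win2}.

We prove that, in the {\it quasistatic} case, the feedback never produces a
singularity, provided that the viscosity and the thermal stress are isotropic and
the body slides along a rigid wall. There is no restriction on the size of the
data, on the ratio of shear to bulk viscosity, on the anisotropy of the elastic
moduli, or on the shape of the smooth domain. To our knowledge, this is the first
large-data regularity theorem in three dimensions for the unmodified laws with
shear viscosity and without symmetry. Even the finiteness of the dissipated
energy seems not to have been known.

The main tool is the {\it thermal potential} $\psi$, defined by
$-\Delta\psi=\theta-\bar\theta$, where $\bar\theta$ is the mean of $\theta$. Up
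to lower-order terms, the heat equation reads
\begin{equation}\label{model}
\dot\theta=k\Delta\theta-\gamma S(\psi),\qquad
S(\psi):=(\Delta\psi)^2-|\nabla^2\psi|^2,\qquad\gamma>0 .
\end{equation}
Neither $S(\psi)$ nor its Newtonian potential has a sign. However, for a
compactly supported smooth $\phi$ with $\phi(0)=0$ and $\nabla\phi(0)=0$, one has
\begin{equation}\label{weiss0}
\int_{\R^3}\frac{S(\phi)}{|y|}\dd y=\int_{\R^3}\frac1{|y|^3}
\Big(\phi\,\Delta\phi+3\Big(\pr\phi-\frac{\phi}{|y|}\Big)^2\Big)\dd y ,
\end{equation}
where $\pr$ is the radial derivative. At a maximum point of $\psi$ take
$\phi=\max\psi-\psi$. Then $\phi\ge0$, and $\phi$ is essentially subharmonic
because the temperature is non-negative. Both terms on the right are therefore
non-negative, and the nonlinearity pushes the maximum of $\psi$ down. Since
$\sup\psi$ is scale invariant, this overcomes the supercriticality.

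Several ingredients have precedents. The square in \eqref{weiss0} is the one in
Weiss's monotonicity formula \cite{Wei}. Estimating a potential of the unknown in
order to gain a critical bound is the key to quadratic reaction--diffusion
systems \cite{CGV,Kan}. We propagate a modulus of continuity by a first-touching
argument in the manner of \cite{KNV}. The elastic terms are controlled by a
device from Navier--Stokes theory \cite{FGT}, and the last step uses the form
bound for potentials of Kato class, cf.\ \cite{AS}.

Sections~\ref{s:model} and~\ref{s:thermo} describe the model and its
thermodynamics. In Section~\ref{s:trans} we define strong solutions and rewrite
the heat equation in terms of $\psi$. The results are stated in
Section~\ref{s:main}. Section~\ref{s:est} contains the integral a-priori
estimates and Section~\ref{s:max} the maximum principle. The two theorems are
proved in Sections~\ref{s:proof} and~\ref{s:inertia}.

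\section{The model}\label{s:model}

The body occupies a bounded connected domain $\Omega\subset\R^3$ with a
$C^\infty$ boundary $\Gamma$. The outward unit normal $n$ is extended smoothly to
$\Ob$. The {\it state} variables are the displacement $u$ and the absolute
temperature $\theta$. With $e(u)=\frac12(\nabla u+\nabla u^\top)$, the stress is
\[
\sigma=\bbD e(\dot u)+\bbC e(u)-\beta\theta\,\bbI,\qquad
\bbD e=2\mu e+\lambda(\tr e)\bbI .
\]

\paragraph{Classical formulation}
The balances of momentum and heat, with their boundary and initial conditions, are
\begin{subequations}\label{sys}
\begin{align}
&\varrho\ddot u-\dv\sigma=F&&\text{in }(0,T)\times\Omega,\label{sys1}\\
&c\dot\theta-k\Delta\theta=\bbD e(\dot u){:}e(\dot u)-\beta\theta\dv\dot u+G
&&\text{in }(0,T)\times\Omega,\label{sys2}\\
&u{\cdot}n=0,\qquad\sigma n=(\sigma n{\cdot}n)\,n,\qquad\pl_n\theta=0
&&\text{on }(0,T)\times\Gamma,\label{sys3}\\
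&u(0)=u_0,\qquad\theta(0)=\theta_0,\qquad\varrho\dot u(0)=\varrho v_0
&&\text{in }\Omega.\label{sys4}
\end{align}
\end{subequations}
Here $\varrho\ge0$ is the mass density, $c$ the heat capacity, $k$ the
conductivity, $F$ a bulk force and $G$ a heat source. The case $\varrho=0$ is
called {\it quasistatic}. Conditions \eqref{sys3} describe frictionless bilateral
contact with a rigid, insulating wall. Mechanically, this is the third of the
contact conditions in \cite[Sect.~2]{RR}, with a rigid second body and no
adhesive.

\section{Thermodynamics of the model and some remarks}\label{s:thermo}

The system derives from the {\it free energy}
$\frac12\bbC e{:}e-\beta\theta\tr e-c\theta(\ln\theta-1)$ and the
{\it dissipation rate} $\bbD\dot e{:}\dot e$. The entropy is
$\mathsf s=\beta\tr e+c\ln\theta$, and \eqref{sys2} is the entropy equation
$\theta\dot{\mathsf s}=k\Delta\theta+\bbD\dot e{:}\dot e+G$. Testing \eqref{sys1}
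by $\dot u$ and \eqref{sys2} by $1$ gives the {\it total energy balance}
\begin{equation}\label{energy}
\ddt\io\Big(\frac\varrho2|\dot u|^2+\frac12\bbC e(u){:}e(u)+c\theta\Big)
=\io(F{\cdot}\dot u+G).
\end{equation}

\begin{remark}[Scaling]
Without the lower-order terms $\bbC e(u)$, $F$ and $G$, the equations are
invariant under
$(\dot u,\theta)\mapsto(\ell\dot u,\ell^2\theta)(\ell^2t,\ell x)$. This
multiplies $\int\theta$ by $\ell^{-1}$, so the energy says less and less at small
scales. The supremum of the Newtonian potential of $\theta$ is unchanged.
\end{remark}

\begin{remark}[Shear viscosity]
The coefficient $\gamma$ in \eqref{model} is proportional to $\mu$, see
Lemma~\ref{l:trans}. Without shear viscosity, as in \cite{KRS}, the leading parts
of the dissipative and the adiabatic heat cancel each other. The supercritical
term is thus due to the shear viscosity.
\end{remark}

\section{Potential transformation and strong solution}\label{s:trans}

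After a change of the units of temperature and length, we may and do assume
$c=1$ and $\operatorname{diam}\Omega\le1$. We write $\|\cdot\|_p$ for the
$L^p(\Omega)$-norm, $H^j$ for $H^j(\Omega)$, $\bar f$ for the mean of $f$ over
$\Omega$, and $\HN=\{f\in H^2:\pl_nf=0\}$. We shall use the Kato and Hardy
inequalities
\begin{equation}\label{hardy}
\io\frac{f^2\dd y}{|y-x|}\le C\|f\|_{H^{1/2}}^2,\qquad
\io\frac{f^2\dd y}{|y-x|^2}+\ig\frac{f^2\dd S}{|y-x|}\le C\|f\|_{H^1}^2
\qquad(x\in\Ob).
\end{equation}
The bounds for the volume integrals follow from the Lorentz-space embeddings
$H^{1/2}\subset L^{3,2}$ and $H^1\subset L^{6,2}$. The bound for the surface
integral then follows from the divergence theorem for $f^2n/|y-x|$.

Let $\mathcal R$ be the space of infinitesimal rigid motions tangent to $\Gamma$;
it is trivial unless $\Omega$ has an axis of symmetry. Set
\[
V=\{v\in H^1(\Omega;\R^3):\ v{\cdot}n=0\text{ on }\Gamma,\ \
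v\perp\mathcal R\text{ in }L^2\}.
\]
Under the assumptions \eqref{coeff} below, Korn's inequality makes
$a(v,\xi)=\io\bbD e(v){:}e(\xi)$ coercive on $V$. By elliptic regularity
\cite{ADN} and interpolation, the solution $v\in V$ of
$a(v,\xi)=\io(\Sigma{:}e(\xi)+F{\cdot}\xi)+\ig f{\cdot}\xi$, $\xi\in V$, satisfies
\begin{equation}\label{ell}
\|v\|_{H^{j+1}}\le C\big(\|\Sigma\|_{H^j}+\|F\|_{H^{(j-1)^+}}
+\|f\|_{H^{j-1/2}(\Gamma)}\big),\qquad0\le j\le2 .
\end{equation}
We denote by $\calV(u,\theta)$ the solution for $\Sigma=\beta\theta\bbI-\bbC e(u)$,
$f=0$ and the given force $F(t)$. If $F\perp\mathcal R$ and $\varrho=0$, then
\eqref{sys1} with its boundary conditions is equivalent to
$\dot u=\calV(u,\theta)$. The right-hand side of \eqref{sys2} is denoted by
$h(\dot u,\theta)$.

\begin{definition}[Strong solution]
Let $\varrho=0$. A {\it strong solution} on $[0,T)$ is a pair
\[
u\in C^1([0,T);V\cap H^3),\qquad\theta\in C([0,T);\HN)\cap C^1([0,T);L^2)
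\]
that satisfies \eqref{sys} almost everywhere.
\end{definition}

For $\theta\in H^2$ we define the {\it thermal potential} $\psi$ by
\[
-\Delta\psi=\theta-\bar\theta\ \text{ in }\Omega,\qquad
\pl_n\psi=0\ \text{ on }\Gamma,\qquad\bar\psi=0 .
\]
Then $\psi\in H^4\subset C^2(\Ob)$ and $\|\psi\|_{H^{j+2}}\le C\|\theta\|_{H^j}$
for $0\le j\le2$. Differentiating $\nabla\psi{\cdot}n=0$ along $\Gamma$ gives
\begin{equation}\label{shape}
\nabla^2\psi\,n{\cdot}\xi=-\nabla\psi{\cdot}(\nabla n)\xi\quad\text{on }\Gamma
\quad\text{for every tangent vector }\xi .
\end{equation}

\begin{lemma}[Potential form of the heat equation]\label{l:trans}
Let $b=\beta/(\lambda+2\mu)$ and $\gamma=2\mu b^2$. A strong solution satisfies
\begin{equation}\label{heat}
\dot\theta=k\Delta\theta-\gamma S(\psi)+R,\qquad
|R|\le C\big(|\bar\theta|+|\nabla^2\psi|+|E|\big)\big(|\bar\theta|+|E|\big)+|G|,
\end{equation}
where $E=E_1+E_2$ and, for $0\le j\le1$,
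\begin{equation}\label{E}
\|E_1\|_{H^j}\le C\big(\|u\|_{H^{j+1}}+\|F\|_2\big),\qquad
\|E_2\|_2\le C\|\nabla\psi\|_2,\qquad\|E_2\|_{H^1}\le C\|\theta\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
The field $\nabla\psi$ lies in $V$, because the elements of $\mathcal R$ are
solenoidal and tangent to $\Gamma$. Two integrations by parts and \eqref{shape}
give, for $\xi\in V$,
\[
a(\nabla\psi,\xi)=-(\lambda+2\mu)\io\theta\dv\xi
-2\mu\ig\nabla\psi{\cdot}(\nabla n)\xi .
\]
Hence $\dot u=-b\nabla\psi+w_1+w_2$, where $w_1,w_2\in V$ solve
\[
a(w_1,\xi)=\io\big(F{\cdot}\xi-\bbC e(u){:}e(\xi)\big),\qquad
a(w_2,\xi)=-2\mu b\ig\nabla\psi{\cdot}(\nabla n)\xi .
\]
Put $E_i=e(w_i)$. On $\Gamma$ the gradient of $\psi$ is tangential, so
$\|\nabla\psi\|_{H^{-1/2}(\Gamma)}\le C\|\psi\|_{H^{1/2}(\Gamma)}
\le C\|\nabla\psi\|_2$. Also
$\|\nabla\psi\|_{H^{1/2}(\Gamma)}\le C\|\theta\|_2$. Thus \eqref{E} follows from
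\eqref{ell}. Finally, insert $e(\dot u)=-b\nabla^2\psi+E$ and
$\theta=\bar\theta-\Delta\psi$ into $h$. The terms quadratic in $\nabla^2\psi$ are
\[
b^2\big(2\mu|\nabla^2\psi|^2+\lambda(\Delta\psi)^2\big)-\beta b(\Delta\psi)^2
=-\gamma S(\psi),
\]
and the others are bounded as in \eqref{heat}.
\end{proof}

The nonlinearity is a double divergence,
\begin{equation}\label{divdiv}
S(\psi)=\dv\big(\Delta\psi\nabla\psi-\nabla^2\psi\nabla\psi\big)
=\dv\dv\big(\nabla\psi\otimes\nabla\psi-|\nabla\psi|^2\bbI\big).
\end{equation}
Integrating by parts twice and using \eqref{shape}, we obtain for all
$\zeta\in\HN$
\begin{equation}\label{weakS}
\io\zeta S(\psi)=\io\big(\nabla^2\zeta\nabla\psi{\cdot}\nabla\psi
-\Delta\zeta|\nabla\psi|^2\big)
+\ig\zeta\,\nabla\psi{\cdot}(\nabla n)\nabla\psi .
\end{equation}

\section{Main results}\label{s:main}

\noindent\textbf{Assumptions.} The coefficients are constant, and
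\begin{equation}\label{coeff}
c,k,\mu>0,\quad3\lambda+2\mu>0,\quad\beta\ne0,\quad
\bbC\text{ is symmetric and positive definite on }\R^{3\times3}_{\rm sym}.
\end{equation}
(For $\beta=0$ the two equations decouple.) The loads and the initial data satisfy
\begin{subequations}\label{data}
\begin{align}
&F\in C^1([0,\infty);H^1),\quad F(t)\perp\mathcal R,\qquad
G\in C([0,\infty);H^2),\quad G\ge0,\\
&u_0\in V\cap H^3,\qquad\theta_0\in\HN,\quad\theta_0\ge0 .
\end{align}
\end{subequations}

\begin{theorem}[Global regularity]\label{th:main}
Assume \eqref{coeff}, \eqref{data} and $\varrho=0$. Then \eqref{sys} has a unique
strong solution on $[0,\infty)$. In particular, $\theta$ and $e(\dot u)$ are
bounded on $[0,T]\times\Omega$ for every $T<\infty$, and the energy balance
\eqref{energy} holds. Moreover $\theta\ge0$, and $\min\theta_0>0$ implies
$\min\theta(t)>0$ for all $t$.
\end{theorem}

\begin{theorem}[Small inertia]\label{th:inertia}
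Assume \eqref{coeff} and \eqref{data}, and let $v_0\in V$ and $T<\infty$. There
are $\varrho_0>0$ and $C$, depending on $T$ and the data, such that for
$0<\varrho\le\varrho_0$ problem \eqref{sys} has a unique solution
\begin{align*}
&u_\varrho\in C^1([0,T];V)\cap W^{1,2}(0,T;H^2)\cap W^{2,2}(0,T;L^2),\\
&\theta_\varrho\in L^2(0,T;H^1)\cap W^{1,2}(0,T;(H^1)^*),
\end{align*}
the heat equation being understood in $(H^1)^*$. If $(u,\theta)$ is the solution
from Theorem~\ref{th:main}, then
$\|u_\varrho(t)-u(t)\|_{H^2}+\|\theta_\varrho(t)-\theta(t)\|_2\le C\sqrt\varrho$
on $[0,T]$.
\end{theorem}

\begin{remark}[Scope]
The isotropy of $\bbD$ and of the thermal stress, together with the sliding
condition, makes the leading part of the velocity a gradient. The proof depends
on this. We do not treat anisotropic viscosity, clamped or free boundaries, the
unilateral and adhesive interfaces of \cite{RR}, or inertia of arbitrary size.
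\end{remark}

\section{Local solution and a-priori estimates}\label{s:est}

Let $P_\tau=\mathrm e^{\tau\Delta}$ be the Neumann heat semigroup.

\begin{lemma}[Local solution]\label{l:local}
There is a unique maximal strong solution, defined on some $[0,T_*)$. If
$T_*<\infty$, then $\|u\|_{H^3}+\|\theta\|_{H^2}$ is unbounded on $[0,T_*)$. The
temperature has the positivity properties stated in Theorem~\ref{th:main}.
\end{lemma}

\begin{proof}
By \eqref{ell}, $\calV$ is a bounded affine map from $H^3\times H^2$ to $H^3$.
Since $H^2$ is an algebra, $(u,\theta)\mapsto h(\calV(u,\theta),\theta)$ is
Lipschitz on bounded sets with values in $H^1$. Moreover $P_\tau$ maps $H^1$ to
$\HN$ with norm at most $C\tau^{-1/2}$ for $\tau\le1$. The contraction principle,
applied in $C([0,T];(V\cap H^3)\times\HN)$ to
\begin{equation}\label{duhamel}
u(t)=u_0+\int_0^t\calV(u,\theta)\dd t',\qquad
\theta(t)=P_{kt}\theta_0+\int_0^tP_{k(t-t')}h\dd t',
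\end{equation}
gives the first two assertions, cf.\ \cite{Hen}.

Since $\bbD e{:}e\ge(\lambda+\frac23\mu)(\tr e)^2$, we have $h\ge-C_*\theta^2$
with a constant $C_*$. Let $\dot m=-C_*m^2$ and $m(0)=\min\theta_0$. Then
$(\pl_t-k\Delta)(\theta-m)\ge-C_*(\theta+m)(\theta-m)$. Testing by the negative
part of $\theta-m$ yields $\theta\ge m$.
\end{proof}

Throughout this section and Section~\ref{s:proof} we assume $T_*<\infty$.
Constants may depend on $T_*$ and on the data, but not on $t<T_*$. We write
\[
N:=1+\|\theta\|_2 .
\]
Integrate \eqref{energy} in time, using
$\io F{\cdot}\dot u=\ddt\io F{\cdot}u-\io\dot F{\cdot}u$. Korn's and Gronwall's
inequalities and $\theta\ge0$ give
\begin{equation}\label{est0}
\|\theta(t)\|_1+\|u(t)\|_{H^1}\le C .
\end{equation}

\begin{lemma}[Finite dissipation]\label{l:diss}
We have $\sup_{t<T_*}\|\nabla\psi\|_2\le C$ and $\int_0^{T_*}N^2\dd t\le C$.
\end{lemma}

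\begin{proof}
Put $X=\io\theta|\nabla\psi|^2$ and $M=1+\|\psi\|_\infty$. Then $M\le CN$ and
$\|\nabla\psi\|_2^2=\io\psi\theta\le CM$.

\step{Step 1: testing by $\psi$.}
Since $\io\nabla^2\psi\nabla\psi{\cdot}\nabla\psi=-\frac12\io\Delta\psi|\nabla\psi|^2$,
formula \eqref{weakS} with $\zeta=\psi$ gives
\[
\io\psi S(\psi)=\frac32\io(\theta-\bar\theta)|\nabla\psi|^2
+\ig\psi\,\nabla\psi{\cdot}(\nabla n)\nabla\psi .
\]
The trace inequality yields
$\ig|\nabla\psi|^2\le C\|\nabla\psi\|_2\|\psi\|_{H^2}\le CM^{1/2}N$. By \eqref{E}
and \eqref{est0}, $\|E\|_2\le CM^{1/2}$, and so $\|R\|_1\le CM^{1/2}N$. Testing
\eqref{heat} by $\psi$, we get
\begin{equation}\label{lyap}
\frac12\ddt\|\nabla\psi\|_2^2+\frac k2N^2+\frac{3\gamma}2X\le CM^{3/2}N .
\end{equation}

\step{Step 2: a logarithmic bound for $M$.}
The tensor
$\mathsf T=\nabla\psi\otimes\nabla\psi-\frac12|\nabla\psi|^2\bbI$ has divergence
$\Delta\psi\nabla\psi$. For every Lipschitz field $\xi$ we therefore have the
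Rellich--Pohozaev identity
\[
\io\mathsf T{:}\nabla\xi=\io(\theta-\bar\theta)\nabla\psi{\cdot}\xi
-\frac12\ig|\nabla\psi|^2\,\xi{\cdot}n .
\]
Let $Y^2=1+X^{1/2}+\|\nabla\psi\|_2^2$. By \eqref{est0},
$\io|\theta-\bar\theta||\nabla\psi|\le CY^2$. The choice $\xi=n$ gives
$\ig|\nabla\psi|^2\le CY^2$. Next, for $x\in\Ob$ and $s>0$, take
$\xi(y)=(y-x)/\max\{s,|y-x|\}$. Then $|\xi|\le1$. Moreover
$\mathsf T{:}\nabla\xi$ equals $-|\nabla\psi|^2/(2s)$ in $B_s(x)$ and is
non-positive outside. Hence
\[
\int_{\Omega\cap B_s(x)}|\nabla\psi|^2\le CY^2s .
\]
Now use $|\psi(x)|\le C\io|\nabla\psi(y)||y-x|^{-2}\dd y$, as in the
Brezis--Gallou\"et inequality \cite{BrG}. Each dyadic annulus around $x$
contributes at most $CY$. The ball of radius $N^{-2}$ contributes at most
$C\|\nabla\psi\|_6N^{-1}\le C$. Thus $M\le CY\ln(\mathrm eN)$. Since
$Y^2\le1+X^{1/2}+CM$, it follows that
\[
M\le C(1+X)^{1/4}\ln^2(\mathrm eN).
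\]
By Young's inequality, the right-hand side of \eqref{lyap} is at most
$\frac k4N^2+\gamma X+C$. Integration in time completes the proof.
\end{proof}

\begin{lemma}[The remainder]\label{l:rem}
We have $\sup_{t<T_*}\|u\|_{H^{3/2}}\le C$ and
$\int_0^{T_*}\|\theta\|_{H^{1/2}}\dd t\le C$. Moreover,
\begin{equation}\label{Rpot}
\sup_{x\in\Ob}\io\frac{|R(y)|}{|y-x|}\dd y
\le C\big(N^2+\|\theta\|_{H^{1/2}}\big).
\end{equation}
\end{lemma}

\begin{proof}
We argue as in \cite{FGT}. Fix $T<T_*$ and let
$Z=1+\max_{[0,T]}\|u\|_{H^{3/2}}$. By \eqref{E} and Lemma~\ref{l:diss},
$\|E\|_2\le C$ and $\|E\|_3\le C(Z+N)$. Testing \eqref{heat} by $\theta$ and using
$\io\theta|E|^2\le\|\theta\|_6\|E\|_2\|E\|_3$, we find
\begin{equation}\label{L2}
\frac12\ddt\|\theta\|_2^2+k\|\nabla\theta\|_2^2
\le C\io\theta|\nabla^2\psi|^2+C(Z+N)\|\theta\|_{H^1}.
\end{equation}
By interpolation,
$\io\theta|\nabla^2\psi|^2\le C\|\theta\|_2^{3/2}\|\theta\|_{H^1}^{3/2}$. So
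$q=1+\|\theta\|_2^2$ satisfies $\dot q+k\|\theta\|_{H^1}^2\le Cq^3+CZ^2$. Divide by
$q^2$ and integrate. Since $\int_0^Tq\le C$ by Lemma~\ref{l:diss}, we obtain
$\int_0^Tq^{-2}\|\theta\|_{H^1}^2\le CZ^2$. H\"older's inequality then gives
\[
\int_0^T\|\theta\|_{H^{1/2}}\le C\int_0^Tq^{1/4}\|\theta\|_{H^1}^{1/2}
\le C\Big(\int_0^T\frac{\|\theta\|_{H^1}^2}{q^2}\Big)^{1/4}
\Big(\int_0^Tq\Big)^{3/4}\le CZ^{1/2}.
\]
On the other hand, \eqref{ell} gives
$\|\dot u\|_{H^{3/2}}\le C(1+\|u\|_{H^{3/2}}+\|\theta\|_{H^{1/2}})$. By Gronwall's
inequality, $Z\le C(1+Z^{1/2})$. This proves the first two bounds.

In particular $\|E_1\|_{H^{1/2}}\le C$. By \eqref{heat},
\[
|R|\le C\big(1+|E_1|^2+|\nabla^2\psi||E_1|\big)
+C\big(|\nabla^2\psi|+|E_2|\big)\big(1+|E_2|\big).
\]
We apply the Cauchy--Schwarz inequality with the first inequality in
\eqref{hardy} to the first group of terms, and with the second one to the second
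group. Together with \eqref{E}, this gives \eqref{Rpot}.
\end{proof}

\section{A maximum principle for the thermal potential}\label{s:max}

Time plays no role in this section. We are given a function $\theta\in H^2$ with
$\theta\ge0$, its potential $\psi$, and $N=1+\|\theta\|_2$. All constants depend
only on $\Omega$.

\smallskip\noindent\textbf{Heat kernel.}
Let $p_\tau(x,y)=p_\tau(y,x)$ be the kernel of $P_\tau$. There is $\Lambda\ge2$
such that, for $0<\tau\le1$ and $j=0,1,2$,
\begin{equation}\label{gauss}
p_\tau(x,y)\ge\Lambda^{-1}\tau^{-3/2}\mathrm e^{-\Lambda|x-y|^2/\tau},\qquad
|\nabla_y^jp_\tau(x,y)|\le\Lambda\tau^{-(3+j)/2}
\mathrm e^{-|x-y|^2/(\Lambda\tau)} ;
\end{equation}
see \cite{GSC} for the lower bound and \cite{EI} for the upper bounds. For
$\tau\ge1$, the function $p_\tau-|\Omega|^{-1}$ and its derivatives decay
exponentially. For $0<s\le1$ we introduce the {\it truncated potential}
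\begin{equation}\label{U}
U_s:=\int_0^{s^2}P_\tau\theta\dd\tau=\psi-\psi_s+s^2\bar\theta,\qquad
\text{where }\psi_s:=P_{s^2}\psi .
\end{equation}
Then $U_s\ge0$, $U_s\in C^2(\Ob)$ and $\pl_nU_s=0$. By \eqref{gauss},
\begin{equation}\label{Ucomp}
\frac1C\int_{\Omega\cap B_s(x)}\frac{\theta(y)}{|y-x|}\dd y\le U_s(x)
\le C\io\frac{\theta(y)}{|y-x|}\dd y\le CN .
\end{equation}

\smallskip\noindent\textbf{Reflection.}
Let $d(y)=\operatorname{dist}(y,\Gamma)$. Fix $r_0\in(0,1)$ such that the normal
reflection $y\mapsto y^*$ across $\Gamma$ is a smooth involution of
$\{d<2r_0\}$. Its differential differs from an orthogonal matrix $\mathsf R(y)$
by $O(d(y))$. Hence, for $f$ of class $C^2$ near $y^*$,
\begin{equation}\label{chain}
\big|\nabla^2_y[f(y^*)]-\mathsf R^\top\nabla^2f(y^*)\mathsf R\big|
\le C\big(d(y)|\nabla^2f(y^*)|+|\nabla f(y^*)|\big).
\end{equation}
If $x\in\Ob$ and $y\notin\Omega$, then
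\begin{equation}\label{dist}
d(y)\le|y-x|,\qquad|y^*-x|\le3|y-x| .
\end{equation}
A function $f$ on $\Ob$ is extended by $\hat f(y)=f(y^*)$ for $y\notin\Omega$. If
$f\in C^2(\Ob)$ and $\pl_nf=0$, then $\hat f$ is of class $C^2$.

Finally, fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,r_0/2]$ and
support in $[0,r_0)$, and define
\[
K(y)=\frac1{4\pi}\int_{|y|}^\infty\frac{\chi(s)}{s^2}\dd s .
\]
This kernel is supported in $B_{r_0}$, and $-\Delta K-\delta_0$ is a smooth
function. The next lemma is the localized form of \eqref{weiss0}.

\begin{lemma}[Weiss-type identity]\label{l:weiss}
Let $\phi\in C^2(\overline B_{r_0})$ with $\phi(0)=0$ and $\nabla\phi(0)=0$. Then
\[
4\pi\int KS(\phi)=\int\frac{\chi(|y|)}{|y|^3}
\Big(\phi\Delta\phi+3\Big(\pr\phi-\frac\phi{|y|}\Big)^2\Big)\dd y
+O\big(\|\phi\|_{H^1(B_{r_0})}^2\big).
\]
\end{lemma}

\begin{proof}
We write $\simeq$ for equality up to $O(\|\phi\|^2_{H^1(B_{r_0})})$. This accounts
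for all terms containing derivatives of $\chi$. Since $\phi=O(|y|^2)$ and
$\nabla\phi=O(|y|)$, the integrations by parts below produce no term at the
origin. Formula \eqref{divdiv}, which holds for $C^2$ functions by approximation,
and $\nabla^2|y|^{-1}=3|y|^{-5}y\otimes y-|y|^{-3}\bbI$ give
\[
4\pi\int KS(\phi)\simeq\int\frac\chi{|y|^3}\big(3(\pr\phi)^2-|\nabla\phi|^2\big).
\]
From $|\nabla\phi|^2=\frac12\Delta\phi^2-\phi\Delta\phi$ and
$\Delta|y|^{-3}=6|y|^{-5}$ we get
\[
\int\frac\chi{|y|^3}|\nabla\phi|^2\simeq3\int\frac{\chi\phi^2}{|y|^5}
-\int\frac\chi{|y|^3}\phi\Delta\phi .
\]
An integration by parts along rays gives
$\int\chi|y|^{-4}\pr(\phi^2)\simeq2\int\chi|y|^{-5}\phi^2$, whence
\[
\int\frac\chi{|y|^3}(\pr\phi)^2\simeq
\int\frac\chi{|y|^3}\Big(\pr\phi-\frac\phi{|y|}\Big)^2
+\int\frac{\chi\phi^2}{|y|^5}.
\]
When the three formulas are combined, the integrals of $\chi\phi^2|y|^{-5}$
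cancel.
\end{proof}

Write $S=S(\psi)$, and let $Q\in\HN$ be the solution of $-\Delta Q=S-\bar S$ with
$\bar Q=0$. Note that $|\bar S|\le CN^2$.

\begin{lemma}[Removal of the boundary]\label{l:refl}
For every $x\in\Ob$,
\[
Q(x)=\int_{B_{r_0}(x)}K(y-x)\,S(\hat\psi)(y)\dd y+O(N^2).
\]
\end{lemma}

\begin{proof}
By continuity we may take $x\in\Omega$. For $y\in\Ob$ set
$\mathcal K(y)=K(y-x)+K(y^*-x)$. The second term vanishes for $d(y)\ge r_0$ and is
extended by zero. Then $\pl_n\mathcal K=0$. By \eqref{chain} and \eqref{dist},
$-\Delta\mathcal K=\delta_x+g$, where $g$ is bounded and
$|g(y)|\le C|y-x|^{-2}$ with $C$ independent of $x$. Green's formula gives
\[
Q(x)=\io\mathcal K\,(S-\bar S)-\io gQ .
\]

Let $\zeta\in\HN$ solve $-\Delta\zeta=g-\bar g$ with $\bar\zeta=0$, so that
$\io gQ=\io\zeta S$. The function $g$ is bounded in $L^{3/2,\infty}$. The
$W^{2,p}$-estimates for the Neumann problem and real interpolation give
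$\|\nabla^2\zeta\|_{L^{3/2,\infty}}+\|\zeta\|_{L^2(\Gamma)}\le C$. By
\eqref{weakS} and H\"older's inequality in Lorentz spaces,
\[
\Big|\io gQ\Big|\le C\|\nabla\psi\|_{L^{6,2}}^2
+C\|\nabla\psi\|_{L^4(\Gamma)}^2\le CN^2 .
\]

It remains to substitute $y\mapsto y^*$ in $\io K(y^*-x)S(y)\dd y$. The Jacobian
is $1+O(d)$. The function $S$ is invariant under orthogonal conjugation of the
Hessian, so \eqref{chain} shows that, for $y\notin\Omega$,
\[
|S(\hat\psi)(y)-S(\psi)(y^*)|\le C\big(d\,|\nabla^2\psi|^2
+|\nabla^2\psi||\nabla\psi|+|\nabla\psi|^2\big)(y^*).
\]
In view of \eqref{dist} and \eqref{hardy}, the total error is at most
$C\io\big(|\nabla^2\psi|^2+|y-x|^{-2}|\nabla\psi|^2\big)\le CN^2$.
\end{proof}

The following proposition is the core of the paper. At a point where the
truncated potential touches a H\"older barrier, the supercritical term has the
right sign, up to an error that is integrable in time by Lemma~\ref{l:diss}.

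\begin{proposition}[Maximum principle]\label{p:max}
There are $\alpha\in(0,\frac12]$ and $C$, depending only on $\Omega$, with the
following property. Let $A>\|\theta\|_1$ and $\eta\ge0$. Suppose that
\begin{equation}\label{barrier}
U_s(x)\le As^\alpha+\eta\qquad\text{for all }x\in\Ob,\ 0<s\le1,
\end{equation}
with equality at $(x,s)=(x_0,r)$. Then $\Delta U_r(x_0)\le0$ and
\[
I:=\int_0^{r^2}(P_\tau S)(x_0)\dd\tau\ge-CN^2 .
\]
\end{proposition}

\begin{proof}
We take $x_0=0$. The exponent $\alpha$ is chosen at the end of Step~4, and no
constant before that depends on it. Set
\[
\omega=U_r(0)=Ar^\alpha+\eta,\qquad\omega_s=\omega\,(s/r)^{1/2}\quad(s>0).
\]
Then $As^{1/2}\le\omega_s$ for all $s$, and $As^\alpha+\eta\le\omega_s$ for
$s\ge r$. The $C^2$ function $\hat U_r$ attains its maximum at the interior point
$0$ of its domain. Hence $\nabla U_r(0)=0$ and $\Delta U_r(0)\le0$. We also note
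that
\begin{equation}\label{Isplit}
I=Q(0)-(P_{r^2}Q)(0)+r^2\bar S .
\end{equation}

\step{Step 1: estimates at scales larger than $r$.}
Let $r\le s\le1$. By \eqref{U} and \eqref{barrier},
$\|\psi-\psi_s\|_\infty\le C\omega_s$. Since
$\psi_s-\psi_{\sqrt2s}=P_{s^2}(\psi-\psi_s)$, the bounds \eqref{gauss} give
$\|\nabla^j(\psi_s-\psi_{\sqrt2s})\|_\infty\le C\omega_ss^{-j}$ for $j=1,2$. We
sum these inequalities over the scales $2^{i/2}s\le1$, $i\ge0$. For $s'>1$ we have
$\|\nabla^j\psi_{s'}\|_\infty\le C\|\theta\|_1\le CA\le C\omega_ss^{-j}$. Therefore
\begin{equation}\label{smooth}
\|\nabla^j\psi_s\|_\infty\le C\omega_ss^{-j},\qquad j=1,2 .
\end{equation}
From this and from \eqref{Ucomp} we infer that, for all $s\ge r$,
\begin{equation}\label{osc}
\sup_{\Omega\cap B_s}|\psi-\psi(0)|\le C\omega_s,\qquad
\int_{\Omega\cap B_s}\frac{\theta}{|y|}\le C\omega_s .
\end{equation}
(The case $s>1$ reduces to $s=1$, because $\operatorname{diam}\Omega\le1$.) Now
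test $-\Delta\psi=\theta-\bar\theta$ by $\psi-\psi(0)$ times the square of a
cut-off function for $B_s\subset B_{2s}$. This gives
$\int_{\Omega\cap B_s}|\nabla\psi|^2\le C\omega_s^2s$ for $r\le s\le1$. Summation
over dyadic annuli yields
\begin{equation}\label{cacc}
\io\frac{|\nabla\psi|^2}{(r+|y|)^3}\dd y\le C\frac{\omega^2}{r^2}.
\end{equation}

\step{Step 2: the term $P_{r^2}Q$.}
We have $(P_{r^2}Q)(0)=\io\zeta S$, where
$\zeta=\int_{r^2}^\infty(p_\tau(0,\cdot)-|\Omega|^{-1})\dd\tau\in\HN$. By
\eqref{gauss}, $|\zeta|\le C(r+|y|)^{-1}$ and $|\nabla^2\zeta|\le C(r+|y|)^{-3}$.
Hence \eqref{weakS}, \eqref{cacc} and \eqref{hardy} give
\begin{equation}\label{PQ}
|(P_{r^2}Q)(0)|\le C\omega^2r^{-2}+CN^2 .
\end{equation}

\step{Step 3: the term $Q(0)$.}
On $\overline B_{r_0}$ define
$\phi(y)=\psi(0)+\nabla\psi(0){\cdot}y-\hat\psi(y)$, so that
$S(\phi)=S(\hat\psi)$. Since $\nabla\psi(0)=\nabla\psi_r(0)$, formula \eqref{U}
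shows that
\[
\phi(y)=\big[\omega-\hat U_r(y)\big]
+\big[\psi_r(0)+\nabla\psi_r(0){\cdot}y-\hat\psi_r(y)\big].
\]
The first bracket lies in $[0,\omega]$, and the second is controlled by
\eqref{smooth}. Thus
\begin{equation}\label{phi}
-C\omega\min\Big\{\frac{|y|^2}{r^2},\frac{|y|}r\Big\}\le\phi(y)
\le C\omega\Big(1+\frac{|y|}r\Big),\qquad
\|\phi\|_{H^2(B_{r_0})}\le C\Big(N+\frac\omega r\Big).
\end{equation}

By \eqref{chain}, \eqref{dist} and \eqref{hardy},
\[
\Delta\phi=\hat\theta+g\quad\text{with}\quad\big\|g/|y|\big\|_{L^2(B_{r_0})}\le CN .
\]
Since $\phi(0)=0$, the one-dimensional Hardy inequality along rays and then the
three-dimensional one give
\[
\int_{B_{r_0}}\frac{\phi^2}{|y|^4}\le4\int_{B_{r_0}}\frac{|\nabla\phi|^2}{|y|^2}
\le C\Big(N+\frac\omega r\Big)^2 .
\]
Consequently $\int\chi|y|^{-3}|\phi g|\le C(N^2+\omega^2r^{-2})$.

Next we use $\hat\theta\ge0$ and the lower bound in \eqref{phi}. By \eqref{dist},
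the second inequality in \eqref{osc} also holds for $\hat\theta$ on
$B_s\cap B_{r_0}$. Summing over dyadic annuli, we obtain
\[
\int\frac\chi{|y|^3}\phi\,\hat\theta\ge
-\frac{C\omega}{r^2}\int_{|y|<r}\frac{\chi\hat\theta}{|y|}
-\frac{C\omega}r\int_{|y|>r}\frac{\chi\hat\theta}{|y|^2}
\ge-C\frac{\omega^2}{r^2}.
\]
Lemmas~\ref{l:weiss} and~\ref{l:refl}, together with \eqref{Isplit} and
\eqref{PQ}, now yield
\begin{equation}\label{IW}
I\ge\frac3{4\pi}\Big(W-C_1\frac{\omega^2}{r^2}\Big)-CN^2,\qquad
W:=\int_{B_{r_0/2}}\frac1{|y|^3}\Big(\pr\phi-\frac\phi{|y|}\Big)^2\dd y .
\end{equation}

\step{Step 4: the term $W$ dominates.}
If $r>\min\{r_0/2,1/\Lambda\}$, then $\omega/r\le CN$ by \eqref{Ucomp}, and the
assertion follows from \eqref{IW}. So let $r\le\min\{r_0/2,1/\Lambda\}$. It
suffices to show that, for small $\alpha$, the inequality
$W\le C_1\omega^2r^{-2}$ is impossible. Suppose that it holds.

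Let $\Phi(s)\in L^2(\mathbb S^2)$ be the function $z\mapsto\phi(sz)/s$. Then
$W=\int_0^{r_0/2}\|\Phi'(s)\|^2s\dd s$, and $\|\Phi(r)\|\le C\omega/r$ by
\eqref{phi}. For $s\le r$, the Cauchy--Schwarz inequality gives
\[
\|\Phi(s)\|\le\|\Phi(r)\|+\Big(W\ln\frac rs\Big)^{1/2}
\le C\frac\omega r\Big(\frac rs\Big)^{1/2}=C\frac{\omega_s}s .
\]
Since $|\nabla\psi(0)|\le C\omega/r$, it follows that
\[
\int_{\Omega\cap\pl B_s}|\psi-\psi(0)|\dd S\le Cs^2\omega_s
\]
for $s\le r$. For $s\ge r$ the same bound holds by \eqref{osc}. The Gaussian upper
bound then gives, for $\rho\le r$,
\begin{equation}\label{small}
U_\rho(0)=\io p_{\rho^2}(0,y)\big(\psi(0)-\psi(y)\big)\dd y+\rho^2\bar\theta
\le C_2\,\omega\,(\rho/r)^{1/2}.
\end{equation}
Thus little of $\omega=U_r(0)$ comes from scales much smaller than $r$.

We now show that little of it comes from scales comparable to $r$ either. Let
\[
D(s)=U_{\Lambda s}(0)-U_s(0)=\int_{s^2}^{\Lambda^2s^2}(P_\tau\theta)(0)\dd\tau,
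\qquad s\le1/\Lambda .
\]
By \eqref{gauss}, $p_\tau\le\Lambda^5p_{\Lambda^2\tau}$ whenever
$\Lambda^2\tau\le1$. Since $\theta\ge0$, this implies
$D(s/\Lambda)\le\Lambda^3D(s)$. Moreover, \eqref{barrier} at the scale $\Lambda r$
and the equality at the scale $r$ give $D(r)\le(\Lambda^\alpha-1)\omega$. Using
\eqref{small}, we get for every $J\ge1$
\[
\omega=U_{\Lambda^{-J}r}(0)+\sum_{i=1}^JD(\Lambda^{-i}r)
\le\Big(C_2\Lambda^{-J/2}+(\Lambda^\alpha-1)\sum_{i=1}^J\Lambda^{3i}\Big)\omega .
\]
Choose first $J$ and then $\alpha$ so that each of the two terms in parentheses is
at most $\frac13$. As $\omega>0$, we have reached a contradiction.
\end{proof}

\section{Continuation and proof of Theorem~\ref{th:main}}\label{s:proof}

We return to the maximal solution and suppose that $T_*<\infty$. By
Lemma~\ref{l:local}, it suffices to bound $\|u\|_{H^3}+\|\theta\|_{H^2}$ on
$[0,T_*)$.

\step{Step 1: the truncated potentials are uniformly small.}
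For each $s\in(0,1]$ we have $U_s\in C^1([0,T_*);C(\Ob))$, and \eqref{heat} gives
\[
\pl_tU_s=k\Delta U_s-\gamma\int_0^{s^2}P_\tau S\dd\tau
+\int_0^{s^2}P_\tau R\dd\tau .
\]
Suppose that the hypotheses of Proposition~\ref{p:max} hold at some time $t$. Then
that proposition, \eqref{gauss} and \eqref{Rpot} show that
\begin{equation}\label{touch}
\pl_tU_r(t,x_0)<f(t):=C_3\big(N(t)^2+\|\theta(t)\|_{H^{1/2}}\big),
\end{equation}
with $C_3$ independent of $t$, $A$ and $\eta$. The function $f$ is continuous on
$[0,T_*)$. By Lemmas~\ref{l:diss} and~\ref{l:rem}, it is integrable.

Given $\eps>0$, choose $t_0<T_*$ with $\int_{t_0}^{T_*}f\le\eps/3$. Then choose
$A>\|\theta(t_0)\|_\infty+\sup_{t<T_*}\|\theta(t)\|_1$. We claim that
\begin{equation}\label{modulus}
U_s(t,x)<As^\alpha+\frac\eps3+\int_{t_0}^tf\dd t'
\qquad\text{for }t_0\le t<T_*,\ x\in\Ob,\ 0\le s\le1 .
\end{equation}
Both sides are continuous in $(t,x,s)$, if we set $U_0=0$. The inequality holds at
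$t=t_0$, because $U_s\le s^2\|\theta\|_\infty$. If it fails, there is a first time
$t_1>t_0$ at which equality holds, at some $x_0\in\Ob$ and $r\in(0,1]$. Then
$\pl_tU_r(t_1,x_0)\ge f(t_1)$. This contradicts \eqref{touch}, applied with
$\eta=\eps/3+\int_{t_0}^{t_1}f$.

By \eqref{modulus}, there is $s=s(\eps)>0$ such that
\begin{equation}\label{kato}
0\le U_s\le\eps\qquad\text{on }[t_0,T_*)\times\Ob .
\end{equation}

\step{Step 2: the temperature is bounded in $L^2$.}
Let $\Theta=U_s+\eps$. Then $\eps\le\Theta\le2\eps$, $\pl_n\Theta=0$ and
$-\Delta\Theta=\theta-P_{s^2}\theta$. For $g\in H^1$,
\[
\io(-\Delta\Theta)\frac{g^2}\Theta
=\io\Big(2\frac g\Theta\nabla\Theta{\cdot}\nabla g
-\frac{g^2}{\Theta^2}|\nabla\Theta|^2\Big)\le\|\nabla g\|_2^2 .
\]
Since $\|P_{s^2}\theta\|_\infty\le Cs^{-3}$ by \eqref{est0}, we deduce that
\[
\io\theta g^2\le2\eps\|\nabla g\|_2^2+C_\eps\|g\|_2^2
\qquad\text{for }t_0\le t<T_* .
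\]
Applied to the entries of $\nabla^2\psi$, this gives
$\io\theta|\nabla^2\psi|^2\le C\eps\|\theta\|_{H^1}^2+C_\eps\|\theta\|_2^2$, with
$C$ independent of $\eps$. We insert this in \eqref{L2}, where now $Z\le C$, and
fix $\eps$ small. Gronwall's inequality yields
\[
\theta\in L^\infty(0,T_*;L^2)\cap L^2(0,T_*;H^1).
\]

\step{Step 3: higher norms.}
By \eqref{ell},
\begin{equation}\label{ode}
\|\dot u\|_{H^{j+1}}\le C\big(1+\|u\|_{H^{j+1}}+\|\theta\|_{H^j}\big),
\qquad j=1,2 .
\end{equation}
The case $j=1$ gives $u\in L^\infty(0,T_*;H^2)$, and then
$\|h\|_2\le C(1+\|\theta\|_{H^1}^2)$. Testing \eqref{sys2} by $-\Delta\theta$, we
obtain
\[
\ddt\|\nabla\theta\|_2^2+k\|\Delta\theta\|_2^2
\le C\big(1+\|\theta\|_{H^1}^2\big)^2 .
\]
As $\|\theta\|_{H^1}^2$ is integrable in time, it follows that
$\theta\in L^\infty(0,T_*;H^1)\cap L^2(0,T_*;H^2)$. Now \eqref{ode} with $j=2$
gives $u\in L^\infty(0,T_*;H^3)$. Therefore
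\[
\|h\|_{H^1}\le C\big(\|\nabla\dot u\|_\infty+\|\theta\|_\infty\big)
\big(\|\dot u\|_{H^2}+\|\theta\|_{H^1}\big)+C\le C\big(1+\|\theta\|_{H^2}\big).
\]
By \eqref{duhamel},
$\|\theta(t)\|_{H^2}\le C+C\int_0^t(t-t')^{-1/2}\|\theta(t')\|_{H^2}\dd t'$. The
singular Gronwall inequality \cite[Lemma~7.1.1]{Hen} bounds $\|\theta\|_{H^2}$ on
$[0,T_*)$.

This contradicts Lemma~\ref{l:local}, so $T_*=\infty$. The remaining assertions of
Theorem~\ref{th:main} follow from that lemma and from $H^2\subset L^\infty$.
\hfill$\Box$

\section{Limit passage with $\varrho\to0$ and proof of
Theorem~\ref{th:inertia}}\label{s:inertia}

Let $\sfA$ be the positive self-adjoint operator defined by the form $a$ in the
$L^2$-orthogonal complement of $\mathcal R$. By \eqref{ell},
$\|w\|_{H^2}\le C\|\sfA w\|_2$. In terms of
$w=\dot u_\varrho-\calV(u_\varrho,\theta_\varrho)$, the momentum equation and its
boundary conditions become
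\begin{equation}\label{weq}
\varrho\dot w+\sfA w=-\varrho\,\pl_t\calV(u_\varrho,\theta_\varrho),\qquad
w(0)=w_0:=v_0-\calV(u_0,\theta_0)\in V .
\end{equation}
Testing the definition of $\calV$ by elements of the domain of $\sfA$ shows that
\begin{equation}\label{Vt}
\|\pl_t\calV(u_\varrho,\theta_\varrho)\|_2\le
C\big(\|\dot u_\varrho\|_{H^1}+\|\dot\theta_\varrho\|_{(H^1)^*}
+\|\dot F\|_2\big).
\end{equation}
Let $\mathcal X=L^\infty(0,T';L^2)\cap L^2(0,T';H^1)$, where $T'\le T$. By
H\"older's inequality and interpolation,
\begin{equation}\label{bil}
\|fg\|_{(H^1)^*}\le C\|f\|_2\|g\|_3,\qquad
\|fg\|_{L^2(0,T';(H^1)^*)}\le C\,T'^{\,1/4}\|f\|_{\mathcal X}\|g\|_{\mathcal X}.
\end{equation}

\step{Step 1: local solvability for fixed $\varrho$.}
Given a $V$-valued $v$ and a function $\vartheta$ with
$\nabla v,\vartheta\in\mathcal X$, set $\tilde u=u_0+\int_0^tv$. Solve the heat
equation with the source $h(v,\vartheta)$, and call the solution $\tilde\theta$.
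Then solve \eqref{weq} with $(\tilde u,\tilde\theta)$ on the right-hand side, and
put $\tilde v=\calV(\tilde u,\tilde\theta)+w$. By \eqref{ell}, \eqref{Vt} and
\eqref{bil}, the map $(v,\vartheta)\mapsto(\tilde v,\tilde\theta)$ is Lipschitz on
bounded sets with a constant of order $T'^{\,1/4}$. For small $T'$ it is therefore
a contraction of a suitable ball. This gives a unique local solution in the class
of the theorem. It can be continued as long as
$\|u_\varrho\|_{H^2}+\|w\|_{H^1}+\|\theta_\varrho\|_2$ stays bounded.

\step{Step 2: estimates uniform in $\varrho$.}
Let $z=\|u_\varrho-u\|_{H^2}^2+\|\theta_\varrho-\theta\|_2^2$, so that $z(0)=0$.
Consider an interval $[0,T']\subset[0,T]$ on which
\begin{equation}\label{boot}
z+\int_0^t\big(\|\theta_\varrho-\theta\|_{H^1}^2+\|\sfA w\|_2^2\big)\dd t'\le1,
\qquad a(w,w)\le a(w_0,w_0)+1 .
\end{equation}
By Theorem~\ref{th:main} and \eqref{ell}, $\nabla\dot u_\varrho$ and
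$\theta_\varrho$ are then bounded in $\mathcal X$, independently of $\varrho$ and
$T'$. By \eqref{bil} and \eqref{Vt}, $\pl_t\calV(u_\varrho,\theta_\varrho)$ is
bounded in $L^2(0,T';L^2)$. Testing \eqref{weq} by $\sfA w$ yields
\[
a(w(t),w(t))+\frac1\varrho\int_0^t\|\sfA w\|_2^2\dd t'\le a(w_0,w_0)+C\varrho .
\]
Furthermore, \eqref{ell} and the first inequality in \eqref{bil} give
\begin{align*}
\|\dot u_\varrho-\dot u\|_{H^2}&\le
C\big(z^{1/2}+\|\theta_\varrho-\theta\|_{H^1}+\|\sfA w\|_2\big),\\
\|h(\dot u_\varrho,\theta_\varrho)-h(\dot u,\theta)\|_{(H^1)^*}&\le
C\big(z^{1/2}+\|\theta_\varrho-\theta\|_{H^{1/2}}+\|\sfA w\|_2\big).
\end{align*}
Test the difference of the two heat equations by $\theta_\varrho-\theta$. By
interpolation and Young's inequality,
\[
\dot z+k\|\theta_\varrho-\theta\|_{H^1}^2\le C\big(z+\|\sfA w\|_2^2\big).
\]
By Gronwall's inequality, the left-hand side of the first condition in
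\eqref{boot} is at most $C\varrho$. Hence, for $\varrho$ small, both inequalities
in \eqref{boot} are strict on $[0,T']$. By continuity and Step~1, the solution
exists on $[0,T]$ and satisfies $z\le C\varrho$ there. \hfill$\Box$

\end{document}
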